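# The symplectic Suslin theorem over every commutative ring, and its exact form over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(a_1,\dots,a_{2m})$ be a unimodular row over any commutative ring. We prove that $(a_1^{r_1},\dots,a_{2m}^{r_{2m}})$ is the first row of a symplectic matrix whenever $2(2m-1)!$ divides $r_1\cdots r_{2m}$. This holds for every invertible alternating form, and the condition is optimal for every $m\ge2$. We also find the exact condition for algebras over any given field. It depends on the characteristic and the level of the field. This settles two questions of Syed.

## 1. Introduction

Rings are commutative with unit. For an invertible alternating $2m\times 2m$ matrix $\chi$ over $R$, put $Sp(\chi)=\{g\in GL_{2m}(R): g\chi g^t=\chi\}$. The standard form gives $Sp_{2m}(R)$. Since $Sp_2=SL_2$, we assume $m\ge2$ throughout.

### Previous results

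Suslin [Su1] proved that if $(a_0,\dots,a_n)$ is unimodular over any ring and $n!\mid r_0\cdots r_n$, then $(a_0^{r_0},\dots,a_n^{r_n})$ is the first row of an invertible matrix.

Syed [Sy3], building on Asok and Fasel [AF], proved a symplectic version for algebras over certain perfect fields $k$ of characteristic $\ne2$. Put $r=r_1\cdots r_{2m}$. He showed that $(a_1^{r_1},\dots,a_{2m}^{r_{2m}})$ is the first row of a matrix in $Sp_{2m}(R)$ in two situations:

* $k$ is quadratically closed, and $r$ is divisible by $(2m-1)!$ for odd $m$, or by $2(2m-1)!$ for even $m$. These numbers are optimal for such $k$.
* $k$ is finite or contains $\sqrt{-1}$, and $r$ is divisible by twice those numbers.

He left open whether the first statement holds over all fields of characteristic $\neq 2$, or even over all rings. Later results on symplectic completion, such as [SS] and [Li, Theorem 2.1], concern rows of length four over rings of small dimension. I know of no later extension of the theorem on power rows.

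### New results

**Theorem A.** *Let $R$ be any ring, $\chi$ any invertible alternating $2m\times2m$ matrix over $R$, and $(a_1,\dots,a_{2m})$ a unimodular row. Let $r_1,\dots,r_{2m}\geq 1$ satisfy*
$$2(2m-1)!\ \mid\ r_1\cdots r_{2m}.$$
*Then $(a_1^{r_1},\dots,a_{2m}^{r_{2m}})$ is the first row of a matrix in $Sp(\chi)$.*

The level $s(k)$ of a field is the least number of squares with sum $-1$, or $\infty$ if there is no such sum. Put $\kappa_m=2^{m-1}(m-1)!$ and
$$
\nu_m(k)=\begin{cases}
(2m-1)!&\text{if }\operatorname{char}k=2,\\
(2m-1)!&\text{if $m$ is odd, $s(k)<\infty$ and } 2s(k)\mid\kappa_m,\\
2(2m-1)!&\text{otherwise.}
\end{cases}
$$

**Theorem B.** *Let $k$ be any field and $r_1,\dots,r_{2m}\ge1$. The following are equivalent.*

1. *For every $k$-algebra $R$ and every unimodular row $(a_1,\dots,a_{2m})$ over $R$, the row $(a_1^{r_1},\dots,a_{2m}^{r_{2m}})$ is the first row of a matrix in $Sp_{2m}(R)$.*
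2. *$\nu_m(k)$ divides $r_1\cdots r_{2m}$.*

Taking $k=\mathbb R$ shows that Theorem A is optimal for every $m\ge2$. So Syed's first theorem extends verbatim to all rings when $m$ is even. When $m\geq 3$ is odd it fails over $\mathbb R$, and exactly one more factor of $2$ is needed.

The table gives the required divisor of $r$ in units of $(2m-1)!$, for ($m$ odd, $m$ even).

| Base | [Sy3] | This paper (optimal) |
|---|---|---|
| $\mathbb Z$ (all rings), or a formally real field | none | $(2,2)$ |
| finite field, or perfect field containing $\sqrt{-1}$; characteristic $\ne2$ | $(2,4)$ | $(1,2)$ |
| any field of level $\le4$ and characteristic $\ne 2$ | none in general | $(1,2)$ |
| any field of characteristic $2$ | none | $(1,1)$ |

Theorem B follows from a criterion for arbitrary rows over the quadric $\sum x_iy_i=1$ (Theorem 5.1). Section 6 gives applications. I do not determine the optimal divisor over every base *ring*. For example, over $\mathbb Z[i]$ with $m$ odd, a factor of $2$ remains undecided.

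### Method and credit

The proof in [Sy3] uses Morel's computations of homotopy sheaves, which require a base field. We prove Theorem A by constructing a null-homotopy over $\mathbb Z$. After one coordinate is squared, the symplectic bundle $v^\perp/v$ descends to the join of $\mathbb G_m$ with $\mathbb P^{2m-2}$. This accounts for the factor $2$. The factorial comes from the symmetrization map $(\mathbb P^1)^n\to\mathbb P^n$ and the splitting of a suspended product, a classical device in topology.

Theorem B uses Syed's reduction to a question about degrees. In characteristic $\ne2$, the ranks of the possible degrees were found in [AF]. We also need their Witt classes. The tensor product formula used for this is due to Ananyevskiy [An] in derived Witt theory and to Déglise and Fasel [DF] in Witt cohomology. The latter also compute the closely related Newton classes, in characteristic $\ne2,3$. We include a short proof that covers characteristic $3$. The idea of compressing Suslin matrices into symplectic groups, which we use in characteristic $2$, appears in [AFH].

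## 2. Preliminaries

Put $N=2m$ and $n=N-1$. In Sections 2–4 we work over $\mathbb Z$. Let $\mathcal H(\mathbb Z)$ be the motivic homotopy category [MV], and let $\Sigma$ denote simplicial suspension. A morphism is *null* if it factors through the point.

Let $S_j=\mathbb A^j\setminus0$ be the complement of the zero section, and let
$$Q=\operatorname{Spec}\mathbb Z[x_1,\dots,x_N,y_1,\dots,y_N]\big/\big(\textstyle\sum x_iy_i-1\big).$$
The projection $x:Q\to S_N$ is a motivic equivalence. Define $\Psi^r:S_N\to S_N$ by $\Psi^r(x)=(x_1^r,x_2,\dots,x_N)$.

Apart from formal homotopy theory, the proof of Theorem A uses only the following result.

**Theorem 2.1** (Asok–Hoyois–Wendt [AHW, Theorems 3.3.3 and 4.1.2]). *Let the base be $\mathbb Z$ or a field, and let $X$ be smooth and affine over it. The natural map from isometry classes of rank $2j$ symplectic bundles on $X$ to $[X,BSp_{2j}]_{\mathbb A^1}$ is bijective.*

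For $\chi$ as in Theorem A, write $\omega(v,w)=v\chi w^t$. A unimodular row $v$ defines a symplectic module $P_\chi(v)=v^\perp/Rv$ of rank $N-2$.

**Lemma 2.2.** *Two unimodular rows $v,w$ lie in the same $Sp(\chi)$-orbit if and only if $P_\chi(v)$ and $P_\chi(w)$ are isometric.*

*Proof.* Necessity is clear. Conversely, choose $v'$ with $\omega(v,v')=1$. Then $R^N=\langle v,v'\rangle\perp\langle v,v'\rangle^\perp$, and the second summand is isometric to $P_\chi(v)$. Do the same for $w$. Extend an isometry of the second summands by $v\mapsto w$, $v'\mapsto w'$. ∎

**Lemma 2.3.** *Let $M$ be a vector bundle. On the complement of the zero section of $\mathcal O\oplus\mathcal O\oplus M$, the self-maps $(z,y,p)\mapsto(z,y^r,p)$ and $(z,y,p)\mapsto(z^r,y,p)$ are $\mathbb A^1$-homotopic over the base. In particular,*
$$(x_1^{r_1},\dots,x_N^{r_N})\simeq\Psi^{r_1\cdots r_N}.$$

*Proof.* Precompose the first map with $(z,y)\mapsto(-y,z)$ and postcompose with $(a,b)\mapsto(b,-a)$. The result is the second map. Both substitutions are products of elementary matrices over $\mathbb Z$, so both are homotopic to the identity. The last assertion follows by writing the map as a composite of power maps in single coordinates. ∎

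## 3. A null-homotopy over the integers

For a simplicial presheaf $Y$, define the homotopy pushout
$$J(Y)=\operatorname{hocolim}\big(\mathbb G_m\longleftarrow\mathbb G_m\times Y\longrightarrow\mathbb A^1\times Y\big).$$
The functor $J$ preserves motivic equivalences. Contracting $\mathbb A^1$ identifies $J(Y)$ with the join $\mathbb G_m*Y$. Hence, naturally in pointed $Y$,
$$J(Y)\simeq\mathbb G_m\wedge\Sigma Y.\tag{1}$$

Let $q:S_n\to\mathbb P^{n-1}$ be the projection. Define $\psi:S_n\to S_n$ by
$$\psi(u)=(u_1,u_2^2,\dots,u_n^n).$$

**Proposition 3.1.** *The map $J(q\psi):J(S_n)\to J(\mathbb P^{n-1})$ is null in $\mathcal H(\mathbb Z)$.*

For the proof, put $X=(\mathbb P^1)^n$ and $X^\circ=X\setminus\{(0,\dots,0)\}$. Let $j:S_n\to X^\circ$ be the inclusion. Point these three schemes at $(1,\dots,1)$.

**Lemma 3.2.** *The map $\Sigma j$ is null in the pointed motivic homotopy category.*

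*Proof.* Let $F_i\subset X$ be given by $x_i=1$, and let $F=\bigcup_iF_i$ be their union as presheaves of sets.

We first show that $F\to X^\circ$ is a motivic equivalence. The open sets $X_i=\{x_i\ne0\}$ cover $X^\circ$. For nonempty $I\subset\{1,\dots,n\}$, the inclusion $\bigcap_{I}F_i\to\bigcap_IX_i$ is
$$\{1\}^I\times(\mathbb P^1)^{I^c}\longrightarrow(\mathbb P^1\setminus0)^I\times(\mathbb P^1)^{I^c}.$$
It is an equivalence because $\mathbb P^1\setminus0\cong\mathbb A^1$. The homotopy colimit of the sources is $F$ sectionwise, and that of the targets is $X^\circ$ Zariski locally. This proves the claim.

Next we show that $\Sigma F\to\Sigma X$ has a left inverse. For a pointed set $Y$, let $\operatorname{Fr}(Y)$ be the free group on symbols $[y]$, modulo $[*]=1$. There is a natural weak equivalence $\Sigma Y\to B\operatorname{Fr}(Y)$. It therefore suffices to find a map of presheaves $X\to\operatorname{Fr}(F)$ extending $x\mapsto[x]$ on $F$.

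Let $p_i:X\to F$ replace the $i$-th coordinate by $1$. Define
$$\rho_0(x)=1,\qquad \rho_i(x)=\rho_{i-1}(x)\,\rho_{i-1}(p_ix)^{-1}\,[p_ix].$$
We claim that $\rho_i(x)=[x]$ whenever $x_l=1$ for some $l\le i$. If $l=i$, this holds because $p_ix=x$. If $l<i$, apply induction to both $x$ and $p_ix$. Thus $\rho_n$ is the required extension.

It follows that $\Sigma X^\circ\to\Sigma X$ has a left inverse. But $S_n\to X^\circ\to X$ factors through the pointed contractible scheme $\mathbb A^n$. Hence $\Sigma j$ is null. ∎

Let $\sigma=(\sigma_1,\dots,\sigma_n):S_n\to S_n$ be given by the elementary symmetric polynomials.

**Lemma 3.3.** *For some sign $\varepsilon$, we have $\sigma\simeq\psi\circ\operatorname{diag}(\varepsilon,1,\dots,1)$.*

*Proof.* Let $h_d$ be the complete symmetric polynomial of degree $d$. The coefficient of $T^i$ in
$$\prod_{l=1}^n(1+u_lT)\cdot\prod_{l\ge i}(1+u_lT)^{-1}$$
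vanishes. This gives
$$(-1)^{i-1}h_i(u_i,\dots,u_n)=\sigma_i+\sum_{l=1}^{i-1}(-1)^{i-l}h_{i-l}(u_i,\dots,u_n)\,\sigma_l .$$
So the row of left-hand sides is obtained from $\sigma$ by a unitriangular polynomial matrix. Scaling the off-diagonal entries by a parameter shows that this row is homotopic to $\sigma$.

Now consider the homotopy with $i$-th coordinate $(-1)^{i-1}h_i(u_i,tu_{i+1},\dots,tu_n)$. If all coordinates vanish at a field-valued point, then successively $u_n=0,\dots,u_1=0$. So the homotopy takes values in $S_n$, and
$$\sigma\simeq(u_1,-u_2^2,\dots,(-1)^{n-1}u_n^n).$$
A diagonal matrix in $SL_n(\mathbb Z)=E_n(\mathbb Z)$ moves all signs to the first coordinate. ∎

*Proof of Proposition 3.1.* Use coordinates $[s_i:t_i]$ on $X$, with $u_i=t_i/s_i$, and write $\prod_i(s_i+t_iT)=\sum_l c_lT^l$. At a field-valued point, $c_1=\dots=c_n=0$ holds exactly when all $t_i$ vanish. Thus $[c_1:\dots:c_n]$ is a morphism $X^\circ\to\mathbb P^{n-1}$. Its composite with $j$ is $q\sigma$.

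By Lemma 3.2 and (1), $J(j)$ is null. Hence $J(q\sigma)$ is null. By Lemma 3.3, $J(q\psi)$ differs from it by an automorphism of the source. ∎

## 4. Proof of Theorem A

Let $Z$ be the scheme of invertible alternating $N\times N$ matrices. It is the locus in an affine space where the Pfaffian is invertible, so it is smooth and affine over $\mathbb Z$. Let $\omega$ be the universal form on $V=\mathcal O_Z^N$. The modules $P_\chi(v)$ form a symplectic bundle $\mathcal P$ on $Z\times S_N$.

Put $e=(1,0,\dots,0)$ and choose a global section $f$ of $V$ with $\omega(e,f)=1$. Then
$$V=\mathcal Oe\oplus\mathcal Of\oplus M,\qquad M=\langle e,f\rangle^\perp\cong\mathcal P|_{Z\times\{e\}}.$$
We also write $M$ for its pullbacks. Projection to the last $n$ coordinates is an isomorphism $\mathcal Of\oplus M\to\mathcal O^n$. Write its inverse as
$$u\longmapsto y(u)f+p(u)=(\ell(u),u),$$
where $y$, $p$, $\ell$ are linear in $u$ and $p(u)\in M$.

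Write points of $S_N$ as $(z,u)\in\mathbb A^1\times\mathbb A^n$. Define a self-map of $Z\times S_N$ over $Z$ by
$$\Phi(z,u)=ze+y(u)^2f+p(u).$$
By Lemma 2.3, $\Phi$ is homotopic over $Z$ to $z^2e+y(u)f+p(u)=(z^2+\ell(u),u)$. Scaling $\ell$ to zero gives
$$\Phi\simeq 1_Z\times\Psi^2.\tag{2}$$
Put $\mathcal E=\Phi^*\mathcal P$.

**Step 1: $\mathcal E$ is equivariant for scaling $u$.** For $\lambda\in\mathbb G_m$, let $T_\lambda$ be the isometry of $V$ with
$$T_\lambda e=\lambda^{-1}e,\qquad T_\lambda f=\lambda f,\qquad T_\lambda|_M=1.$$
Then
$$T_\lambda\Phi(z,u)=\lambda^{-1}\Phi(z,\lambda u).$$
The module $v^\perp/v$ depends only on the line spanned by $v$. So $T_\lambda$ induces isometries $\mathcal E_{(z,u)}\to\mathcal E_{(z,\lambda u)}$. Since $T_\lambda T_\mu=T_{\lambda\mu}$, these make $\mathcal E$ a $\mathbb G_m$-equivariant symplectic bundle.

The map $q$ is a $\mathbb G_m$-torsor. Hence the restriction of $\mathcal E$ to $Z\times\mathbb A^1\times S_n$ descends to a symplectic bundle $\overline{\mathcal E}$ on $Z\times\mathbb A^1\times\mathbb P^{n-1}$.

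**Step 2: $\mathcal E$ is equivariantly constant where $z$ is invertible.** On $Z\times\mathbb G_m\times\mathbb A^n$ define
$$\tau:M\to\mathcal E,\qquad \tau_{(z,u)}(w)=\big[\,w-z^{-1}\omega(p(u),w)f\,\big].$$
The vector in brackets is orthogonal to $\Phi(z,u)$, because $\omega(\Phi,w)=\omega(p(u),w)$ and $\omega(\Phi,f)=z$. Since $f$ is orthogonal to itself and to $M$, the map $\tau$ preserves the forms. Both bundles are nondegenerate of rank $N-2$, so $\tau$ is an isometry. Moreover,
$$T_\lambda\big(w-z^{-1}\omega(p(u),w)f\big)=w-z^{-1}\omega(p(\lambda u),w)f.$$
Thus $\tau$ is equivariant for the trivial action on $M$. It descends to an isometry $\bar\tau:M\to\overline{\mathcal E}$ on $Z\times\mathbb G_m\times\mathbb P^{n-1}$.

**Step 3: factoring the classifying map.** Model $BSp_{N-2}$ by the stack of symplectic bundles. A map into this stack from the homotopy pushout of schemes $Y_1\leftarrow Y_0\to Y_2$ is given by bundles on $Y_1$ and $Y_2$ and an isometry between their pullbacks to $Y_0$. So $(M,\overline{\mathcal E},\bar\tau)$ defines a map
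$$\xi:Z\times J(\mathbb P^{n-1})\longrightarrow BSp_{N-2}.$$

Consider the map of diagrams
$$
\begin{array}{ccccc}
\mathbb G_m\times\mathbb A^n&\longleftarrow&\mathbb G_m\times S_n&\longrightarrow&\mathbb A^1\times S_n\\
\downarrow&&\|&&\|\\
\mathbb G_m&\longleftarrow&\mathbb G_m\times S_n&\longrightarrow&\mathbb A^1\times S_n .
\end{array}
$$
The top row comes from an open cover of $S_N$, so its homotopy pushout is $S_N$. We obtain $\gamma:S_N\to J(S_n)$ in $\mathcal H(\mathbb Z)$. By Steps 1 and 2, the pullback of $(M,\overline{\mathcal E},\bar\tau)$ to the top row is isomorphic to the gluing datum of $\mathcal E$. Here we use that $\tau$ is also defined at $u=0$. Thus $\mathcal E$ is classified by $\xi\circ(1_Z\times J(q)\gamma)$.

**Step 4: conclusion.** The self-map $(z,u)\mapsto(z,\psi(u))$ of $S_N$ respects the open cover and corresponds under $\gamma$ to $J(\psi)$. Put $\Theta(z,u)=\Phi(z,\psi(u))$. Then $\Theta^*\mathcal P$ is classified by
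$$\xi\circ\big(1_Z\times J(q\psi)\gamma\big).$$
By Proposition 3.1, this map factors in $\mathcal H(\mathbb Z)$ through the projection to $Z$. Restricting to $Z\times\{e\}$, which $\Theta$ fixes, shows that it is the classifying map of $M$.

By (2) and Lemma 2.3, $\Theta\simeq1_Z\times\Psi^{2\cdot n!}$. Suppose $r_1\cdots r_N=2\cdot n!\cdot d$, and let $\Pi(x)=(x_1^{r_1},\dots,x_N^{r_N})$. Then
$$1_Z\times\Pi\simeq\Theta\circ(1_Z\times\Psi^d).$$
So $(1_Z\times\Pi)^*\mathcal P$ and $M$ have the same classifying map. By Theorem 2.1, their pullbacks to the smooth affine scheme $Z\times Q$ are isometric.

Finally, given $R$, $\chi$ and $a$, choose $b$ with $\sum a_ib_i=1$. Pulling back along $(\chi,a,b):\operatorname{Spec}R\to Z\times Q$ gives $P_\chi(\Pi(a))\cong P_\chi(e)$. By Lemma 2.2, $\Pi(a)=eg$ for some $g\in Sp(\chi)$. ∎

## 5. The exact answer over a field

Until §5.5, the base is a perfect field $k$. Put $S=S_N$, pointed at $e$, and $G=Sp_N$. Let $\pi:G\to S$ be the first-row map.

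Write $\mathbf h=\langle1,-1\rangle\in GW(k)$, and write $\bar\alpha\in W(k)$ for the Witt class of $\alpha\in GW(k)$. Rank and Witt class identify $GW(k)$ with $\mathbb Z\times_{\mathbb Z/2}W(k)$. In characteristic $2$, $GW(k)=\mathbb Z$ because $k$ is perfect.

We use the following results of Morel [Mo, Lemma 3.14 and Chapter 6].

* The space $S_j\simeq\Sigma^{j-1}\mathbb G_m^{\wedge j}$ is $\mathbb A^1$-$(j-2)$-connected.
* For $\mathbb A^1$-connected $Y$, the group $[S,Y]_\bullet$ is the value at $k$ of the $N$-fold contraction of $\pi_{N-1}^{\mathbb A^1}(Y)$.
* Self-maps of $S$, pointed or free, are classified by their degree in $GW(k)$. A map acts on $H^{N-1}(S,\mathbf K^M_N)=\mathbb Z$ by the rank of its degree, and on $H^{N-1}(S,\mathbf W)=W(k)$ by the Witt class.
* The degree of $\Psi^r$ is $r_\epsilon=\sum_{i=0}^{r-1}\langle(-1)^i\rangle$.

A unimodular row $v$ of length $N$ over $k[Q]$ is a map $S\simeq Q\to S$, so it has a degree.

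**Theorem 5.1.** *The row $v$ is the first row of a matrix in $Sp_{2m}(k[Q])$ if and only if $\deg v\in\delta_m\, GW(k)$, where*
$$
\delta_m=\begin{cases}
(2m-1)!&\operatorname{char}k=2,\\
(2m-1)!\,\mathbf h&\operatorname{char}k\ne2,\ m\text{ even},\\
\kappa_m+\tfrac12\big((2m-1)!-\kappa_m\big)\mathbf h&\operatorname{char}k\ne2,\ m\text{ odd}.
\end{cases}
$$

### 5.1 Reduction to characteristic classes

Let $D=\{\deg(\pi g):g\in[S,G]_\bullet\}$. We claim that $v$ is symplectically completable if and only if $\deg v\in D$.

A completion $Q\to G$ is homotopic to a pointed map, since $G(k)$ is generated by transvections. Conversely, suppose $v\simeq\pi g$. The bundle $v^\perp/v$ on $S$ becomes trivial when pulled back along $\pi$, so the classifying map of $P(v)$ is null. Theorem 2.1 and Lemma 2.2 then give a completion.

It remains to show that $D=\delta_mGW(k)$. There are $\mathbb A^1$-fibre sequences $Sp_{2j}\to Sp_{2j+2}\to S_{2j+2}$ and $G\to *\to BG$ (see [Mo], [AHW]). For $j\ge m$, the space $S_{2j+2}$ is $\mathbb A^1$-$N$-connected. Hence
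$$[S,G]_\bullet\cong[\Sigma S,BG]_\bullet\cong[\Sigma S,BSp]_\bullet.\tag{3}$$
Write $\xi_g$ for the class corresponding to $g$.

In characteristic $\ne2$, symplectic bundles have Borel classes $b_i\in H^{2i}(-,\mathbf W)$ with the following properties ([PW1]; see also [DF, §§2–3]). Let $H$ be the trivial symplectic plane, and let $U$ be the tautological bundle on the quaternionic projective space $HP^d$.

* The total class $b=\sum b_i$ is multiplicative for orthogonal sums, $b(H)=1$, and the splitting principle holds.
* The top Borel class is, up to sign, the Euler class.
* Scaling the form by a unit $t$ multiplies $b_i$ by $\langle t\rangle^i$.
* $H^*(Y\times HP^d,\mathbf W)=H^*(Y,\mathbf W)[u]/(u^{d+1})$ for smooth $Y$, where $u=b_1(U)$.

**Lemma 5.2.** *There are generators $\iota$ of $\widetilde H^N(\Sigma S,\mathbf K_N^M)\cong\mathbb Z$ and $\iota_W$ of $\widetilde H^N(\Sigma S,\mathbf W)\cong W(k)$ such that, for all $g\in[S,G]_\bullet$,*
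$$c_N(\xi_g)=\operatorname{rk}(\deg\pi g)\,\iota,\qquad b_m(\xi_g)=\overline{\deg\pi g}\;\iota_W .$$
*The second formula is asserted in characteristic $\ne2$.*

*Proof.* This is the clutching description of the Euler class. Let $E_0\to BG$ be the complement of the zero section in the universal bundle. The Thom space is the homotopy cofibre $BG/E_0$. We have a fibre sequence $G\xrightarrow{\pi}S\to E_0\to BG$. As for any fibre sequence, the two composites
$$\Sigma G\to BG\to BG/E_0,\qquad \Sigma G\xrightarrow{\Sigma\pi}\Sigma S\to BG/E_0$$
agree up to sign. The last map is the inclusion of the Thom space of a fibre.

In either cohomology theory, the Thom class restricts to the Euler class on $BG$ and to a generator on $\Sigma S$. Pulling back along $\Sigma g$ gives the formulas. ∎

We have $\Sigma S\simeq(\mathbb P^1)^{\wedge N}$ and $\widetilde K_0(\Sigma S)=\mathbb Z$. A generator pulls back to $\pm\prod_i([\mathcal O_i(1)]-1)$ on $(\mathbb P^1)^N$, whose Chern character is $\pm$ the class of a point. By Newton's identities, its $N$-th Chern class is $\pm(N-1)!$ times that class. Therefore
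$$\operatorname{rk}(\deg\pi g)=\pm(2m-1)!\cdot[\xi_g],\qquad[\xi_g]\in\widetilde K_0(\Sigma S)=\mathbb Z,\tag{4}$$
with a sign independent of $g$.

### 5.2 Characteristic two

By (3) and (4), it suffices to represent a generator of $\widetilde K_0(\Sigma S)=K_1(Q)/K_1(k)$ by a symplectic matrix of any size.

Let $\Lambda$ be the exterior algebra of $k[Q]^N$. Let $(a,b)$ be the top-degree coefficient of $a\wedge b$. In characteristic $2$ this form is alternating. Since $N$ is even, it is nondegenerate on both $\Lambda^{\rm ev}$ and $\Lambda^{\rm odd}$.

Put $\theta=(x\wedge-)+i_y$, where $i_y$ is contraction with $y$. Then $\theta^2=\sum x_iy_i=1$. Both summands of $\theta$ are self-adjoint. For the first, this holds because $\Lambda$ is commutative. For the second, $i_y$ is a derivation whose image has no top-degree component. Hence $\theta:\Lambda^{\rm ev}\to\Lambda^{\rm odd}$ is an isometry. Composing with the inverse of its value at the base point gives a pointed map $Q\to Sp_{2^{N-1}}$.

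This is the Suslin matrix in exterior-algebra form, and it generates $K_1(Q)/K_1(k)$ (cf. [Su3, §2]). Indeed, its class is the torsion of the Koszul complex of $x$. The localization isomorphism $K_1(S)/K_1(k)\to K_0(k)$ sends that torsion to $\pm1$.

Thus $D=(2m-1)!\,\mathbb Z$.

### 5.3 Borel classes of tensor products

In §§5.3–5.4, assume $\operatorname{char}k\ne2$.

**Lemma 5.3.** *Let $l$ be odd. Let $U_1,\dots,U_l$ be rank two symplectic bundles on a smooth affine scheme, and put $u_i=b_1(U_i)$. Then $b(U_1\otimes\dots\otimes U_l)=F_l(u_1,\dots,u_l)$, where*
$$F_l=\prod_{\substack{\varepsilon\in\{\pm1\}^l\\ \varepsilon_1\cdots\varepsilon_l=(-1)^{(l-1)/2}}}(1+\varepsilon_1u_1+\dots+\varepsilon_lu_l)\ \in\ \mathbb Z[u_1,\dots,u_l].$$

*Proof.* The case $l=1$ is trivial. For $l=3$, it suffices to work on $(HP^d)^3$ with $d$ large. There each $b_i(U_1\otimes U_2\otimes U_3)$ is a symmetric homogeneous polynomial of degree $i$ in the $u_j$, with coefficients in $W(k)$.

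Take the product with $\mathbb G_m=\operatorname{Spec}k[t^{\pm1}]$ and scale the forms of two factors by $t$. The tensor product is unchanged up to isometry. Since $1$ and $\langle t\rangle$ are linearly independent over $W(k)$, the three exponents of every monomial that occurs have the same parity. Thus $\beta(x)=\sum_i(-1)^ib_ix^{4-i}$ has the form
$$\beta(x)=x^4+A\Big(\sum u_i^2\Big)x^2+B\,u_1u_2u_3\,x+C\sum u_i^4+E\sum_{i<j}u_i^2u_j^2 .$$

First take $U_2=U_3=H$. Since $H\otimes H\cong\langle1,-1,1,-1\rangle$, we get $\beta(x)=(x^2-u_1^2)^2$. So $A=-2$ and $C=1$.

Next take $U_1=U_2$. For a local symplectic basis $a,a'$ of $U_1$, the tensor $a\otimes a'-a'\otimes a$ is independent of the basis. It spans an orthogonal summand $\langle2\rangle$ of $U_1\otimes U_1$. Therefore $\langle2\rangle u_3$ is a root of $\beta$. Substituting gives
$$(2+E)\,u_1^4+(\langle2\rangle B-4+2E)\,u_1^2u_3^2=0.$$
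So $E=-2$ and $B=8\langle2\rangle=8$, using $\langle2,2\rangle\cong\langle1,1\rangle$. With these coefficients,
$$\beta(x)=\prod_{\varepsilon_1\varepsilon_2\varepsilon_3=-1}(x-\varepsilon_1u_1-\varepsilon_2u_2-\varepsilon_3u_3).$$
This is the case $l=3$.

By the splitting principle, a symplectic bundle $L$ with Borel roots $x_j$ satisfies
$$b(L\otimes U_{l+1}\otimes U_{l+2})=\prod_jF_3(x_j,u_{l+1},u_{l+2}).$$
The right side is an integer polynomial in the $b_i(L)$, $u_{l+1}$ and $u_{l+2}$. Substituting $b(L)=F_l$ gives $F_{l+2}$. ∎

### 5.4 End of the proof of Theorem 5.1

We use three facts from Panin and Walter [PW2]. The space $\mathbb Z\times BSp$ represents symplectic $K$-theory. There is an equivalence $HP^1\simeq(\mathbb P^1)^{\wedge2}$. Multiplication by $[U]-[H]$ is the $HP^1$-suspension isomorphism of Hermitian $K$-theory, which interchanges symmetric and symplectic forms.

Identify $\Sigma S$ with $(HP^1)^{\wedge m}$. By (3) and these facts, the pullbacks to $(HP^1)^m$ of the classes $\xi_g$ are exactly the classes
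$$\alpha\zeta,\qquad\zeta=\prod_{i=1}^m([U_i]-[H]),$$
where $\alpha\in GW(k)$ if $m$ is odd, and $\alpha\in KSp_0(k)=\mathbb Z[H]$ if $m$ is even.

The class $[U]-2$ generates $\widetilde K_0(HP^1)$. So (4) gives
$$\operatorname{rk}(\deg\pi g)=\pm(2m-1)!\operatorname{rk}\alpha.\tag{5}$$

Pullback identifies $\widetilde H^N(\Sigma S,\mathbf W)$ with the submodule $W(k)\,u_1\cdots u_m$ of
$$H^*((HP^1)^m,\mathbf W)=W(k)[u_1,\dots,u_m]/(u_1^2,\dots,u_m^2).$$
For $I\subset\{1,\dots,m\}$, let $u_I$ be the tuple $(u_1,\dots,u_m)$ with the entries outside $I$ replaced by zero.

*Suppose $m$ is odd.* Expanding $\zeta$ and applying Lemma 5.3 gives
$$b(\zeta)=\prod_I F_m(u_I)^{(-1)^{m-|I|}}.$$
We may compute the right side in $\mathbb Z[u_i]/(u_i^2)$. This ring is torsion free, so we may take logarithms over $\mathbb Q$. The alternating sum over $I$ kills every monomial except $u_1\cdots u_m$. The coefficient of that monomial in $\log(1+\sum\varepsilon_iu_i)$ is
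$$(-1)^{m-1}(m-1)!\,\varepsilon_1\cdots\varepsilon_m.\tag{6}$$
The $2^{m-1}$ sign vectors in $F_m$ all have the same product. Hence
$$b(\zeta)=1\pm\kappa_m\,u_1\cdots u_m.$$
Multiplicativity and the scaling rule, with $m$ odd, give $b_m(\alpha\zeta)=\pm\bar\alpha\,\kappa_m\,u_1\cdots u_m$.

By Lemma 5.2 and (5), there are a fixed sign $\varepsilon$ and a fixed unit $w\in W(k)$ such that $\deg\pi g$ has rank $\varepsilon(2m-1)!\operatorname{rk}\alpha$ and Witt class $w\kappa_m\bar\alpha$. The pair $(\varepsilon,w)$ is a unit of $\mathbb Z\times_{\mathbb Z/2}W(k)=GW(k)$. The element $\delta_m$ has rank $(2m-1)!$ and Witt class $\kappa_m$. Therefore $D=\delta_mGW(k)$.

*Suppose $m$ is even.* Make the same computation for $[H]\zeta$, using $F_{m+1}(u_1,\dots,u_m,0)$. Now every $(\varepsilon_1,\dots,\varepsilon_m)$ occurs exactly once, so the terms (6) sum to zero. Hence every element of $D$ has Witt class zero. By (5), the ranks that occur are exactly the multiples of $2(2m-1)!$. Therefore $D=(2m-1)!\,\mathbb Z\mathbf h=\delta_mGW(k)$. ∎

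### 5.5 Proof of Theorem B

Condition 1 holds if and only if it holds for the universal row $x$ over $k[Q]$. Put $r=r_1\cdots r_{2m}$.

First let $k$ be perfect. By Lemma 2.3 and Theorem 5.1, condition 1 is equivalent to $r_\epsilon\in\delta_mGW(k)$. Comparing ranks shows that $r=j(2m-1)!$ for some integer $j$ is necessary. Assume this. Then $r$ is even, so $r_\epsilon=(r/2)\mathbf h$ has Witt class zero.

In characteristic $2$ there is no further condition. In characteristic $\ne2$ with $m$ even, the condition is that $j$ be even.

In characteristic $\ne2$ with $m$ odd, we need $\alpha\in GW(k)$ of rank $j$ with $\kappa_m\bar\alpha=0$. For even $j$, take $\alpha=(j/2)\mathbf h$. For odd $j$, we use two classical facts [La, Chapters VIII and XI]:

* a form of odd rank is not a zero divisor in $W(k)$;
* the additive order of $1\in W(k)$ is $2s(k)$.

So for odd $j$, such an $\alpha$ exists if and only if $s(k)<\infty$ and $2s(k)\mid\kappa_m$. This proves the theorem for perfect $k$.

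Now let $k$ be any field of characteristic $p>0$. Fields of characteristic $p$ have level at most $2$, and $8\mid\kappa_m$ for $m\ge3$. Hence $\nu_m(\mathbb F_p)=\nu_m(k)=\nu_m(\bar k)$. Condition 1 for $\mathbb F_p$ implies condition 1 for $k$, which implies condition 1 for $\bar k$. The theorem for $k$ follows. ∎

**Example.** Over $\mathbb R[x_1,\dots,x_6,y_1,\dots,y_6]/(\sum x_iy_i-1)$, the row $(x_1^{120},x_2,\dots,x_6)$ has an invertible completion but no symplectic one. It acquires a symplectic completion over $\mathbb C$. The row $(x_1^{240},x_2,\dots,x_6)$ has one already over $\mathbb Z$.

## 6. Applications

Many completion theorems are proved by reducing every row to a factorial row. Theorem A makes each such theorem symplectic, with no further hypothesis.

**Corollary 6.1.** *Suppose every unimodular row of length $2m$ over $R$ is elementarily equivalent to $\Psi^{(2m-1)!}(w)$ for some unimodular $w$. Then $Sp(\chi)$ acts transitively on $Um_{2m}(R)$ for every invertible alternating $\chi$.*

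*Proof.* Let $e_{ij}(t)$ be an elementary matrix and let $d\ge1$. The rows $\Psi^d(x\,e_{ij}(t))$ and $\Psi^d(x)$ on $Z\times Q\times\mathbb A^1$ are homotopic. By Theorem 2.1 and Lemma 2.2, they lie in the same orbit for the universal form. Specializing shows that $\Psi^d$ sends elementarily equivalent rows over $R$ into a single $Sp(\chi)$-orbit. This includes the case $d=1$.

Put $l=(2m-1)!$. Given $v$, choose $w,w'$ with $v\sim_E\Psi^l(w)$ and $w\sim_E\Psi^l(w')$. Then $v$ lies in the $Sp(\chi)$-orbit of $\Psi^{l^2}(w')$. Since $2l\mid l^2$, Theorem A applies. ∎

The hypothesis of the corollary is known for the following rings.

1. Reduced affine algebras of dimension $2m-1$ over any algebraically closed field, by the proof of [Su2, Theorem 1].
2. Normal affine algebras of dimension $2m$ over an algebraically closed field in which $(2m-1)!\neq0$, by the proof of [FRS, Theorem 7.5].
3. Rings $A[X]$, where $A$ is noetherian local of dimension $2m-1$ and $(2m-1)!\in A^\times$, by [Ra, Theorem 2.4].

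In cases 1 and 2, transitivity was proved in [Sy3] for the standard form in characteristic $\ne2$. For arbitrary forms, it was proved in [Sy2] for smooth algebras with $(\dim R)!$ invertible. Case 3 was proved in [SS] for $m=2$ and the standard form.

**Corollary 6.2.** *Let $R$ be an affine algebra over an algebraically closed field $k$. Suppose $R$ is reduced of dimension $3$, or normal of dimension $4$ with $6\in k^\times$. Then the Vaserstein symbol*
$$Um_3(R)/SL_3(R)\longrightarrow W_{SL}(R)$$
*is bijective.*

*Proof.* For noetherian rings of dimension at most $4$, [Sy1, Theorems 3.2 and 3.6] give bijectivity under two conditions: $SL_5(R)$ is transitive on $Um_5(R)$, and every $Sp(\chi)$ is transitive on $Um_4(R)$. The first holds by [Su1, Theorem 1]. The second holds by Corollary 6.1. ∎

For these rings, [Sy3, Theorems 3 and 4] showed, in characteristic $\ne2$, that one side is trivial if and only if the other is.

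## References

[AF] A. Asok, J. Fasel, *A cohomological classification of vector bundles on smooth affine threefolds*, Duke Math. J. 163 (2014), 2561–2601.

[AFH] A. Asok, J. Fasel, M. J. Hopkins, *Localization and nilpotent spaces in $\mathbb A^1$-homotopy theory*, arXiv:1909.05185.

[AHW] A. Asok, M. Hoyois, M. Wendt, *Affine representability results in $\mathbb A^1$-homotopy theory II: principal bundles and homogeneous spaces*, Geom. Topol. 22 (2018), 1181–1225.

[An] A. Ananyevskiy, *Stable operations and cooperations in derived Witt theory with rational coefficients*, arXiv:1504.04848.

[DF] F. Déglise, J. Fasel, *The Borel character*, arXiv:1903.11679.

[FRS] J. Fasel, R. A. Rao, R. G. Swan, *On stably free modules over affine algebras*, Publ. Math. IHÉS 116 (2012), 223–243.

[La] T. Y. Lam, *Introduction to Quadratic Forms over Fields*, Grad. Stud. Math. 67, AMS, 2005.

[Li] Y. Li, *Quillen's local parameter conjecture in dimension four*, arXiv:2610.13469.

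[Mo] F. Morel, *$\mathbb A^1$-Algebraic Topology over a Field*, Lecture Notes in Math. 2052, Springer, 2012.

[MV] F. Morel, V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999), 45–143.

[PW1] I. Panin, C. Walter, *Quaternionic Grassmannians and Borel classes in algebraic geometry*, arXiv:1011.0649.

[PW2] I. Panin, C. Walter, *On the motivic commutative ring spectrum BO*, arXiv:1011.0650.

[Ra] R. A. Rao, *The Bass–Quillen conjecture in dimension three but characteristic $\ne2,3$ via a question of Suslin*, Invent. Math. 93 (1988), 609–618.

[SS] G. Sharma, S. Sharma, *Symplectic completion over smooth affine algebras*, arXiv:2603.28293.

[Su1] A. A. Suslin, *On stably free modules*, Math. USSR Sbornik 31 (1977), 479–491.

[Su2] A. A. Suslin, *A cancellation theorem for projective modules over algebras*, Dokl. Akad. Nauk SSSR 236 (1977), 808–811.

[Su3] A. A. Suslin, *Mennicke symbols and their applications in the $K$-theory of fields*, Lecture Notes in Math. 966, Springer, 1982, 334–356.

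[Sy1] T. Syed, *The cancellation of projective modules of rank 2 with a trivial determinant*, Algebra Number Theory 15 (2021), 109–140.

[Sy2] T. Syed, *Symplectic orbits of unimodular rows*, J. Algebra 646 (2024), 478–493.

[Sy3] T. Syed, *A symplectic version of Suslin's $n!$-theorem*, arXiv:2404.07077.
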